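\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\pa}[2]{\langle #1,#2^{\vee}\rangle}

\begin{document}
\title[Highest weight structures on super category $\cO$]
{Highest weight structures on atypical blocks\\ of super category $\cO$}
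\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which integral atypical blocks of category $\cO$ over a basic
classical Lie superalgebra every highest weight structure comes from a Borel
subalgebra. This holds for all such blocks of $\gl(m|n)$, $\osp(2m+1|2n)$,
$\osp(2|2n)$ and $G(3)$, and it fails for an explicit family of blocks of
$\osp(2m|2n)$, $D(2,1;\zeta)$ and $F(4)$. This answers a question of Hirota.
We also count the highest weight structures on all blocks of $\gl(m|n)$,
integral or not.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

A {\em highest weight category}, in the sense of \cite{CPS1}, comes with a
partial order on its simple objects. One abelian category may carry many such
orders, with different standard objects. Coulembier discovered that this cannot
happen if there are finitely many simple objects and a simple preserving duality,
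see \cite[Theorem~2.1.1]{Co1}. Mazorchuk and Persson Westin extended his theorem
to standardly stratified algebras in \cite[Theorem~2]{MPW}. In both papers, the
duality and BGG reciprocity tie the decomposition numbers to the Cartan numbers,
which do not depend on the order. One can then recognize maximal elements of
the {\em essential order} and recover the whole order by removing them one at a
time. Uniqueness persists for upper finite and for lower finite posets, see
\cite[Theorem~4.2.1]{Co2}.

It fails in category $\cO$ for a basic classical Lie superalgebra. An atypical
block has a simple preserving duality, but its poset has neither maximal nor
minimal elements, and different Borel subalgebras with the same even part define
different highest weight structures on it. Hirota recently proved that the
structures whose tilting objects have finite length and finite projective dimension all
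have the same tilting objects, see \cite[Theorem~1.1]{Hi}. In
\cite[Question~1.2]{Hi} he asked whether {\em every highest weight structure on
an atypical block arises from a Borel subalgebra}. Posets are required to be
interval-finite here, as in \cite{BS}. His paper also records some unverified
claims about Kac flags for $\gl(m|n)$ and about Khovanov's arc algebras. We use
none of them, and we make no assumption on tilting objects.

Our first result is Theorem~\ref{thmA} in Subsection~\ref{s3.2}. It applies to
every block and says that all highest weight structures have the same
decomposition matrix. Moreover, the essential order of each structure is generated
by an orientation of one fixed graph. The only freedom is to choose a direction on
each {\em line} $\mu+\Z\alpha$, where $\alpha$ is an isotropic root orthogonal
to $\mu$.

As in \cite{Co1,MPW}, the essential order is read off from
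multiplicities which do not depend on the structure. As there is no maximal
element to start from, we pass to a deformation of the block.
An arbitrary structure lifts to the deformation. The duality makes the Gram
matrices of its standard objects square, so that the order is detected at primes
of height one, where all multiplicities are known. Reduction to height one is a
standard method for the usual Verma modules, see \cite{Ja,So,AJS,Fi}. The new point
is to use it for a structure which is not known in advance.

The main result is Theorem~\ref{thmB} in Subsection~\ref{s4.2}. It says that
Hirota's question has a positive answer for an integral atypical block if and only
if the block is not {\em chiral}. Chiral blocks are listed in
Proposition~\ref{propchiral}. They have atypicality one and occur only for
$\osp(2m|2n)$ with $m\geq 2$, $D(2,1;\zeta)$ and $F(4)$. The same dichotomy is
familiar from finite dimensional representations of $\osp(2m|2n)$, cf.\ \cite{GS}.
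In particular, every integral atypical block of $\gl(m|n)$ has exactly
$\binom{m+n}{m}$ interval-finite highest weight structures, whereas $\osp(4|2)$
has integral blocks with structures that come from no Borel subalgebra.

In Subsection~\ref{s4.4} we count the structures on non-integral blocks of
$\gl(m|n)$. For the other superalgebras we do not carry out the non-integral
classification. For chiral blocks we obtain only bounds on the number of
structures, see Subsection~\ref{s4.5}.

\section{Deformations of highest weight structures}\label{s2}

\subsection{Highest weight structures and the essential order}\label{s2.1}

Let $B=\bigoplus_{i,j\in I}e_iBe_j$ be a basic locally unital $\C$-algebra, where
the $e_i$ are primitive orthogonal idempotents and all $Be_i$ and $e_iB$ are
finite dimensional. Write $B$-mod for the category of finite dimensional left
modules, $P(i)=Be_i$ for the indecomposable projectives and $L(i)$ for their tops.
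We assume that $B$-mod has a simple preserving duality $\star$.

A {\em highest weight structure} on $B$-mod is a family of quotients
$\Delta(i)$ of the $P(i)$ such that, for some partial order $\leq$ on $I$,
\begin{itemize}
\item $[\Delta(i):L(i)]=1$, and $[\Delta(i):L(j)]\neq0$ implies $j\leq i$;
\item the kernel of $P(i)\to\Delta(i)$ has a finite filtration with
subquotients $\Delta(j)$, where $j>i$.
\end{itemize}
The order determines $\Delta(i)$, as the quotient of $P(i)$ by the trace of all
$P(j)$ with $j\not\leq i$. The costandard objects are the $\Delta(i)^\star$, so
BGG reciprocity takes the form
\begin{equation}\label{eqBGG}
(P(k):\Delta(j))=[\Delta(j)^\star:L(k)]=[\Delta(j):L(k)].
\end{equation}
The {\em essential order} $\preceq$ is the partial order generated by the pairs
$k\preceq j$ with $[\Delta(j):L(k)]\neq0$. By \eqref{eqBGG}, it is the smallest
order which can serve as $\leq$. Hence a structure and its essential order
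determine each other.

We call the structure {\em interval-finite} if all intervals for $\preceq$ are
finite. These are the structures considered in \cite{BS,Hi}. This condition plays
no role before Section~\ref{s4}.

\subsection{Lifting a structure}\label{s2.2}

Let $R$ be a ring of formal power series over $\C$ in a positive finite number of
variables, with maximal ideal $\m$. Let $A=\bigoplus e_iAe_j$ be a locally unital
$R$-algebra such that all $Ae_i$ and $e_iA$ are free of finite rank and
$A/\m A=B$. For a prime ideal $\p$ of $R$, let $F_\p$ be the field of fractions of
$R/\p$. A superscript $\p$ always denotes the fibre ${}_-\otimes_RF_\p$.

The lifting of quasi-hereditary structures goes back to \cite{CPS2}. We give a
direct argument, using bases of the kind studied in \cite{DR,BS}.

\begin{proposition}\label{proplift}
Fix a highest weight structure on $B$-{\rm mod}. The $\Delta(j)$ lift to
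$A$-modules, free of finite rank over $R$, whose fibres $\Delta^\p(j)$ have the
following properties.
\begin{enumerate}[$($a$)$]
\item For each $\p$, the module $\Delta^\p(j)$ has a simple top $L^\p(j)$. The
$L^\p(j)$, for $j\in I$, form a complete and irredundant list of simple
$A^\p$-modules.
\item If $L^\p(k)$ occurs in $\Delta^\p(j)$, then $k\preceq j$.
\item Suppose that $L(k)$ occurs in $\Delta(j)$ and $k\neq j$. Then there are a
prime $\p$ of height one and $j'\neq j$ such that $L^\p(j')$ occurs in
$\Delta^\p(j)$ and $L(k)$ occurs in $\Delta(j')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a standard filtration of each $Be_i$. Let $X(j,i)\subset e_jBe_i$ consist of
one generator for each subquotient isomorphic to $\Delta(j)$. Let
$Y(k,j)\subset e_kBe_j$ lift a basis of $e_k\Delta(j)$. We take
$X(j,j)=Y(j,j)=\{e_j\}$. The products $yx$, with $y\in Y(k,j)$, $x\in X(j,i)$ and
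$j\in I$, form a basis of $e_kBe_i$. We call $j$ the {\em index} of $yx$. It
satisfies $j\succeq k$ and $j\succeq i$. Lift $X(j,i)$ to $e_jAe_i$ and $Y(k,j)$ to
$e_kAe_j$, keeping the $e_j$. By Nakayama's lemma, the products form an $R$-basis of
$e_kAe_i$.

Expanding $e_kAe_j$ and $e_jAe_i$ in this basis gives
\[
e_kAe_jAe_i\subset R\,Y(k,j)X(j,i)+\sum_{j'\succ j}e_kAe_{j'}Ae_i .
\]
For fixed $k$, only finitely many $e_kAe_j$ are non-zero. By descending induction,
$Ae_jA$ is thus contained in the span of the basis elements of index $\succeq j$.
Therefore
\[
\widetilde\Delta(j):=Ae_j\Big/\sum_{j'\succ j}Ae_{j'}Ae_j
\]
is free with basis $\bigcup_kY(k,j)$. It lifts $\Delta(j)$.

The fibre $\Delta^\p(j)$ is generated by the one-dimensional space
$e_j\Delta^\p(j)$. So it has a unique maximal submodule, formed by all $v$ with
$e_jA^\p v=0$. Its top satisfies $e_jL^\p(j)\neq0$. If $L^\p(k)$ occurs in
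$\Delta^\p(j)$, then $e_k\widetilde\Delta(j)\neq0$ and hence $k\preceq j$. This
proves (b) and shows that the $L^\p(j)$ are pairwise non-isomorphic. If $S$ is a
simple $A^\p$-module and $j$ is maximal with $e_jS\neq0$, then $S$ is a quotient of
$\Delta^\p(j)$. This proves (a).

For (c), define a matrix $G$ over $R$ by the equations $xy=G_{x,y}e_j$ in
$\widetilde\Delta(j)$, where $x\in X(j,k)$ and $y\in Y(k,j)$. The $e_k$-part of the
maximal submodule of $\Delta^\p(j)$ is the kernel of $G$ over $F_\p$. By
\eqref{eqBGG}, the matrix $G$ is square, of size $[\Delta(j):L(k)]>0$. It vanishes
modulo $\m$ because $e_kL(j)=0$. Hence $\det G$ is not a unit, and it lies in some
prime $\p$ of height one. For this $\p$, the maximal submodule of $\Delta^\p(j)$ has a
composition factor $L^\p(j')$ with $e_kL^\p(j')\neq0$. Then $j'\neq j$ and
$e_k\widetilde\Delta(j')\neq0$, as required.
\end{proof}

\section{The essential order on a block of $\cO$}\label{s3}

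\subsection{Category $\cO$}\label{s3.1}

Let $\g$ be one of the complex Lie superalgebras $\gl(m|n)$, $\osp(m|2n)$,
$D(2,1;\zeta)$, $F(4)$ and $G(3)$. As usual, we work with $\gl(m|n)$ in place of
its simple subquotient. Our general reference is \cite{Mu}.

Fix a Cartan subalgebra $\h$ and a Borel subalgebra $\bb_{\bar0}\supset\h$ of
$\g_{\bar0}$. Let $\Phi$ be the set of roots, $\Phi_{\bar0}^+$ the set of positive
even roots, $\Phi_{\iso}$ the set of isotropic odd roots, and $W$ the Weyl group of
$\g_{\bar0}$. The invariant form on $\h^*$ is denoted by $(\cdot,\cdot)$, and
$\pa{\mu}{\gamma}=2(\mu,\gamma)/(\gamma,\gamma)$ for even $\gamma$. For $\gl$ and
$\osp$ we use the standard basis of $\h^*$, with
$(\varepsilon_i,\varepsilon_i)=1=-(\delta_j,\delta_j)$. A {\em Borel subalgebra}
$\bb$ of $\g$ always means one given by a positive system $\Phi^+(\bb)$ containing
$\Phi_{\bar0}^+$.

Category $\cO$ consists of the finitely generated $\g$-modules which are semisimple
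over $\h$ and locally finite over $\bb_{\bar0}$, with even morphisms. Within a
block, the parity of a weight vector is determined by its weight, so we suppress
parities. Let $M_\bb(\mu)$ be the Verma module with highest weight $\mu-\rho_\bb$,
where $\rho_\bb$ is the Weyl vector. Its character, and hence its list of composition
factors, does not depend on $\bb$.

Fix an indecomposable block $\cB$ of $\cO$ and put
\[
\Gamma=\{\mu\in\h^*\,:\,M_\bb(\mu)\in\cB\}.
\]
The block is of the form $B$-mod as in Subsection~\ref{s2.1}. For each $\bb$, the
modules $M_\bb(\mu)$, $\mu\in\Gamma$, form an interval-finite highest weight
structure on $\cB$ for the dominance order of $\bb$, see \cite{Br,Ma,BS}. In the rest
of this section we fix one $\bb$ and write $M(\mu)=M_\bb(\mu)$.

Let $F\supset\C$ be a field and $\xi\in\h^*\otimes F$. A root
$\gamma\in\Phi_{\bar0}^+$ is called {\em integral} for $\xi$ if $\gamma/2\notin\Phi$
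and $\pa{\xi}{\gamma}\in\Z$, or if $\gamma/2\in\Phi$ and
$\pa{\xi}{\gamma}\in\frac12+\Z$. We need two facts about Verma modules over $F$. They
come from \v{S}apovalov elements and the \v{S}apovalov determinant, see
\cite[Chapters~9 and~10]{Mu}. Both rest on polynomial identities in $\xi$, so they
are valid over any such field.
\begin{enumerate}[(S1)]
\item If $\alpha\in\Phi^+(\bb)$ is isotropic and $(\xi,\alpha)=0$, then there is a
non-zero map $M(\xi-\alpha)\to M(\xi)$. If $\gamma$ is integral for $\xi$ and
$\pa{\xi}{\gamma}>0$, then there is a non-zero map $M(s_\gamma\xi)\to M(\xi)$.
\item If there is no such $\alpha$ and no such $\gamma$, then $M(\xi)$ is simple.
\end{enumerate}

\subsection{The graph of a block}\label{s3.2}

The set $\Gamma$ lies in one coset of $\Z\Phi$, so all its elements have the same
integral roots. By (S1), the group $W_\Gamma$ generated by the reflections in these
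roots acts on $\Gamma$. Also by (S1), if $\mu\in\Gamma$ and $\alpha\in\Phi_\iso$ are
orthogonal, then $\Gamma$ contains $\mu+\Z\alpha$. We call such a subset a {\em line}.
The block is {\em atypical} if $\Gamma$ contains a line, and {\em integral} if all
roots in $\Phi^+_{\bar0}$ are integral.

We make $\Gamma$ into a graph. The {\em even edges} are the pairs
$\{\mu,s_\gamma\mu\}$ with $\gamma$ integral and $s_\gamma\mu\neq\mu$. The {\em odd
edges} are the pairs $\{\mu,\mu+\alpha\}$ with $\alpha\in\Phi_\iso$ and
$(\mu,\alpha)=0$.

\begin{theorem}\label{thmA}
Consider any highest weight structure on $\cB$. Its standard objects can be labeled
by $\Gamma$, in a unique way, so that $\Delta(\mu)$ and $M(\mu)$ have the same
composition factors. The essential order $\preceq$, viewed as an order on $\Gamma$,
has the following properties.
\begin{enumerate}[$($a$)$]
\item If $\gamma$ is integral and $\pa{\mu}{\gamma}>0$, then $s_\gamma\mu\prec\mu$.
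\item On each line $\mu+\Z\alpha$, the map $k\mapsto\mu+k\alpha$ is either increasing
or decreasing.
\item The order $\preceq$ is generated by the relations between endpoints of edges.
\item Let $\alpha,\beta\in\Phi_\iso$ be linearly independent and orthogonal to each
other and to $\mu$. If $\mu\prec\mu+\alpha$ and $\mu\prec\mu+\beta$, then
$\mu\prec\mu+\alpha+\beta$.
\end{enumerate}
The structure is determined by the directions in which the lines increase.
\end{theorem}

Since $\cB$ is indecomposable, claim (c) implies that the graph $\Gamma$ is connected.
Before proving the theorem we describe the deformation of $\cB$ and some of its
fibres.

\subsection{The deformed block}\label{s3.3}

Let $R$ be the completion of the symmetric algebra of $\h$ at the origin, and let
$\tau\in\h^*\otimes R$ be the inclusion $\h\to R$. The deformed category $\cO$ is
defined in the same way as $\cO$, using $\g\otimes R$-modules on whose weight spaces
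$\h$ acts by $\nu+\tau$, with $\nu\in\h^*$. Replacing $R$ by $F_\p$ gives a category
$\cO^\p$. We have deformed Verma modules $\widetilde M(\mu)$, with fibres
$M^\p(\mu)=M(\mu+\tau)$.

For the reductive Lie algebra $\g_{\bar0}$ the following is known, see
\cite[Section~3]{So} and \cite[Section~2]{Fi}. Each projective object of $\cO$ lifts
to a projective object $\widetilde P$ with a Verma flag, and all fibres of
$\widetilde P$ are projective. If $N$ has a Verma flag, then $\Hom(\widetilde P,N)$
is free of finite rank over $R$, and its fibre at $\p$ is
$\Hom(\widetilde P^\p,N^\p)$.

Induction from $\g_{\bar0}$ to $\g$ and restriction both preserve Verma flags, and
restriction is exact. By adjunction, the same statements hold for the induced
$\g$-modules and their direct summands. Each indecomposable projective $\g$-module in
$\cO$ is a summand of an induced projective, and idempotents lift because $R$ is
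complete. So all indecomposable projectives $P_i$ of $\cO$ have such lifts
$\widetilde P_i$. Taking those which belong to $\cB$, we obtain an algebra
\[
A=\Big(\bigoplus_{i,j\in I}\Hom(\widetilde P_i,\widetilde P_j)\Big)^{\mathrm{op}}
\]
as in Subsection~\ref{s2.2}.

Let $\cB^\p$ be the Serre subcategory of $\cO^\p$ generated by the simple tops of
the $M^\p(\mu)$, $\mu\in\Gamma$. Every simple object of $\cO^\p$ is a quotient of the
fibre of some lifted projective, since the lift of the projective cover of $M(\nu)$
maps onto $\widetilde M(\nu)$. The dimensions of the homomorphism spaces above do not
depend on $\p$. Hence the $M^\p(\mu)$, $\mu\in\Gamma$, and the $\widetilde P_i^\p$,
$i\in I$, lie in $\cB^\p$, and the latter are projective generators. We use them to
identify $\cB^\p$ with $A^\p$-mod.

The {\em support} of a projective object of $\cB^\p$ is the set of $\mu$ such that
$M^\p(\mu)$ occurs in its Verma flag. By BGG reciprocity, the support of the
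projective cover of a simple object $S$ is $\{\mu:[M^\p(\mu):S]\neq0\}$.

Put $V_\p=\{\nu\in\h^*:(\tau,\nu)\in\p\}$. Up to a constant, the Casimir element
acts on $M^\p(\mu)$ by $(\mu+\tau,\mu+\tau)$. As $\p\subset\m$, two such eigenvalues,
for $\mu$ and $\nu$, agree if and only if
\begin{equation}\label{eqCas}
\mu-\nu\in V_\p\quad\text{and}\quad(\mu,\mu)=(\nu,\nu).
\end{equation}
In particular, \eqref{eqCas} holds for any two elements of the support of an
indecomposable projective. Similarly, only roots in $V_\p$ can satisfy the conditions
in (S1) for $\xi=\mu+\tau$.

\subsection{Fibres of small height}\label{s3.4}

Two linearly independent orthogonal isotropic roots exist only for $\gl$ and $\osp$,
where they involve four distinct basis vectors.

\begin{lemma}\label{lemcube}
Let $r\in\{1,2\}$ and let $\alpha_1,\dots,\alpha_r\in\Phi_\iso$ be linearly
independent and orthogonal to each other and to $\mu\in\Gamma$. Let $\p$ be generated
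by the $(\tau,\alpha_i)$, and put $\Pi=\mu+\sum_i\Z\alpha_i$. Taking supports gives a
bijection from the indecomposable projectives in $\cB^\p$ whose support meets $\Pi$ to
the cubes $C_\nu=\nu+\sum_i\{0,1\}\alpha_i$, where $\nu\in\Pi$.
\end{lemma}

\begin{proof}
We may assume that $\alpha_i\in\Phi^+(\bb)$. The space $V_\p$ is spanned by the
$\alpha_i$. It contains no roots other than $\pm\alpha_i$, and
$V_\p\cap\Z\Phi=\sum_i\Z\alpha_i$. By \eqref{eqCas}, the support of an indecomposable
projective which meets $\Pi$ lies in $\Pi$. So it suffices to show that, for
$\nu\in\Pi$, the projective cover $P$ of $M^\p(\nu)$ has support $C_\nu$.

As $V_\p$ contains no even root, all Verma modules for $\g_{\bar0}$ are projective
over $F_\p$. Inducing them to $\g$ gives, for each $\kappa\in\h^*$, a projective
object whose Verma flag has the labels
\[
\kappa+\tfrac12\sum\pm\beta .
\]
Here $\beta$ runs over the positive odd roots, and each choice of signs is taken once.

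Choose a real linear form on $\mathbb{R}\Phi$ which vanishes on the $\alpha_i$ and on
no other positive odd root. Exactly $2^r$ choices of signs maximize this form. Choose
$\kappa$ so that the corresponding labels are the elements of $C_\nu$. No other label
lies in $\nu+V_\p$. By \eqref{eqCas}, a generalized eigenspace of the Casimir element
is then a projective $Q$ with support $C_\nu$ and all multiplicities equal to one.

Since $\nu$ is the lowest element of $C_\nu$, the object $P$ is a summand of $Q$. By
(S1), the support of $P$ contains all $\nu+\alpha_i$. If $P\neq Q$, then $r=2$ and
$M^\p(\nu+\alpha_1+\alpha_2)$ is projective. This is impossible, as its support would
contain $\nu+2\alpha_1+\alpha_2$ by (S1).
\end{proof}

\begin{lemma}\label{lemone}
The category $\cB^{(0)}$ is semisimple, with simple objects $M^{(0)}(\mu)$. If $\p$ has
height one, then the support of each indecomposable projective in $\cB^\p$ is a vertex
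or an edge of $\Gamma$.
\end{lemma}

\begin{proof}
For $\p=(0)$, all Verma modules are simple by (S2) and have different Casimir
eigenvalues, so they are also projective.

If $\p$ has height one, then $\dim V_\p\leq1$. If $V_\p$ contains no root, then all
$M^\p(\mu)$ are simple and all supports are vertices. Suppose that $V_\p=\C\alpha$ with
$\alpha\in\Phi_\iso$. Supports containing an element orthogonal to $\alpha$ are edges
by Lemma~\ref{lemcube}, and all other supports are vertices by \eqref{eqCas}. In the
remaining case, $V_\p=\C\gamma$ with $\gamma\in\Phi^+_{\bar0}$. By \eqref{eqCas}, each
support lies in some $\{\mu,s_\gamma\mu\}$. If it has two elements, then one of the two
Verma modules is reducible, so $\gamma$ is integral by (S2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}.]
Lift the given structure using Proposition~\ref{proplift}. By Lemma~\ref{lemone}, the
modules $\Delta^{(0)}(j)$ are simple, and there is a bijection between $I$ and $\Gamma$
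which matches them with the $M^{(0)}(\mu)$. We use it to label by $\Gamma$ both the
standard objects and their tops, in all fibres.

The $A$-modules $\widetilde\Delta(\mu)$ and
$\bigoplus_i\Hom(\widetilde P_i,\widetilde M(\mu))$ are free over $R$ and have
isomorphic generic fibres. So each element of $A$ has the same trace on both. Reduce
modulo $\p$. As $F_\p$ has characteristic zero, $\Delta^\p(\mu)$ and $M^\p(\mu)$ have
the same composition factors. For $\p=\m$ this gives the required labeling, which is
unique because Verma modules have distinct characters.

Let $\Sigma^\p(\mu)$ be the support of the projective cover of $L^\p(\mu)$. It is the
set of $\nu$ such that $L^\p(\mu)$ occurs in $\Delta^\p(\nu)$. By
Proposition~\ref{proplift}(b),
\begin{equation}\label{eqleast}
\mu\text{ is the least element of }\Sigma^\p(\mu)\text{ with respect to }\preceq.
\end{equation}

For (a), let $\p$ be generated by $(\tau,\gamma)$. By (S2), the module
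$M^\p(s_\gamma\mu)$ is simple, so it equals $L^\p(s_\gamma\mu)$. By (S1), it occurs in
$M^\p(\mu)$. Hence $s_\gamma\mu\prec\mu$.

For (b), let $\p$ be generated by $(\tau,\alpha)$. By Lemma~\ref{lemcube} and
Proposition~\ref{proplift}(a), the map $\Sigma^\p$ is a bijection from the vertices of
the line to its edges, sending each vertex to an edge containing it. There are only two
such bijections, namely $\nu\mapsto\{\nu,\nu+\alpha\}$ and
$\nu\mapsto\{\nu,\nu-\alpha\}$. Now apply \eqref{eqleast}.

For (c), suppose that $L(\mu)$ occurs in $\Delta(\nu)$ and $\mu\neq\nu$. By
Proposition~\ref{proplift}(c), there are $\p$ of height one and $\kappa\neq\nu$ such
that $\nu\in\Sigma^\p(\kappa)$ and $L(\mu)$ occurs in $\Delta(\kappa)$. By
Lemma~\ref{lemone}, the pair $\{\kappa,\nu\}$ is an edge, and $\kappa\prec\nu$. Repeat
the argument with $\kappa$ in place of $\nu$. As $L(\mu)$ occurs in only finitely many
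standard objects, we arrive at $\mu$ after finitely many steps.

For (d), let $\p$ be generated by $(\tau,\alpha)$ and $(\tau,\beta)$. By
Lemma~\ref{lemcube}, the set $\Sigma^\p(\mu)$ is one of the four unit squares containing
$\mu$. By (b) and \eqref{eqleast}, it contains neither $\mu-\alpha$ nor $\mu-\beta$. So
it contains $\mu+\alpha+\beta$, and (d) follows from \eqref{eqleast}.

Finally, by (a)--(c), the directions of the lines determine $\preceq$ on $\Gamma$. The
label of a simple object $L$ is the least $\mu$ with $[M(\mu):L]\neq0$. So they also
determine the essential order on the simple objects, and with it the structure.
\end{proof}

\section{Classification of highest weight structures}\label{s4}

\subsection{Chiral blocks}\label{s4.1}

A {\em directed line} is a pair $(\ell,\alpha)$, where $\ell=\mu+\Z\alpha$ is a line in
$\Gamma$. Its {\em direction} is $\alpha$, and its {\em reverse} is $(\ell,-\alpha)$. If
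$\beta\in\Phi_\iso\setminus\{\pm\alpha\}$ is orthogonal to all of $\ell$, we call
$(\ell+\beta,\alpha)$ a {\em translate} of $(\ell,\alpha)$. Translations and the action
of $W_\Gamma$ generate an equivalence relation on directed lines. Its equivalence classes
will simply be called {\em classes}.

\begin{lemma}\label{lemclasses}
If $\cB$ is integral and atypical, then every vertex of $\Gamma$ lies on a line, and each
directed line is equivalent to any other one or to its reverse.
\end{lemma}

\begin{proof}
Consider first two lines $\mu+\Z\alpha$ and $\mu+\Z\beta$ through the same vertex, with
$\beta\neq\pm\alpha$. Suppose that $(\alpha,\beta)\neq0$. Then one of $\alpha\pm\beta$ is
an even root, see \cite{Se}. Changing the sign of $\beta$, we may assume that
$\gamma=\alpha-\beta$ is a root. Then $\pa{\alpha}{\gamma}=1$, so $s_\gamma$ fixes $\mu$
and sends $\alpha$ to $\beta$.

Suppose that $(\alpha,\beta)=0$. Up to signs, $\alpha=e-d$ and $\beta=e'-d'$, where
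$e,e'\in\{\pm\varepsilon_i\}$, $d,d'\in\{\pm\delta_j\}$, and both $e-e'$ and $d-d'$ are
roots. The element $s_{e-e'}s_{d-d'}$ swaps $\alpha$ and $\beta$. It sends $\mu$ to
$\mu-k(\alpha-\beta)$, where $k=(\mu,e-e')\in\Z$. So it maps $\mu+\Z\alpha$ to an iterated
translate of $\mu+\Z\beta$.

Thus all lines through one vertex are equivalent up to reversal. If one endpoint of an edge
lies on a line, then the other one lies on an equivalent line. It remains to recall that
$\Gamma$ is connected.
\end{proof}

So there are one or two classes. The superalgebras $\gl(m|n)$ and $\osp(2|2n)$ are of
{\em type I}. For them, $\Phi_\iso$ consists of two $W$-orbits, opposite to each other.
There are then two classes, and the class of a directed line is determined by its direction.
The other superalgebras with isotropic roots are of {\em type II}. For them, $W$ is transitive
on $\Phi_\iso$. We call an integral atypical block {\em chiral} if $\g$ is of type II and there
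are two classes, that is, if no directed line is equivalent to its reverse.

\begin{proposition}\label{propchiral}
Let $\cB$ be integral and atypical, and let $\mu+\Z\alpha$ be a line in $\Gamma$. Then $\cB$
is chiral exactly in the following cases.
\begin{enumerate}[$($a$)$]
\item $\g=\osp(2m|2n)$ with $m\geq2$, no isotropic root other than $\pm\alpha$ is orthogonal
to both $\mu$ and $\alpha$, and $(\mu,\varepsilon_i)\neq0$ for all $\varepsilon_i$ not involved
in $\alpha$.
\item $\g=D(2,1;\zeta)$ and $\mu\notin\C\alpha$.
\item $\g=F(4)$, and the image of $\mu$ in $\alpha^\perp/\C\alpha$, which is a weight for
$\mathfrak{sl}_3$, is not conjugate to its negative under the Weyl group of $\mathfrak{sl}_3$.
\end{enumerate}
In these cases there are no translations, and $\Gamma$ is a finite union of lines.
\end{proposition}

\begin{proof}
Put $\ell=\mu+\Z\alpha$. Integrality gives $w\mu-\mu\in\Z\Phi$ for all $w\in W$. Hence
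$(\ell,\alpha)$ is reversed by $w$ if and only if $w\alpha=-\alpha$ and $w\mu-\mu\in\C\alpha$.

Let $\g$ be orthosymplectic of type II. Write $\alpha=e-d$ as above and $\mu=a\alpha+\mu'$,
where $\mu'$ is a combination of the other basis vectors. For $\osp(2m+1|2n)$, changing the signs
of $e$ and $d$ reverses the line.

For $\osp(2m|2n)$, an even number of the $\varepsilon_i$ must change sign. If a translation by
$\beta=e'-d'$ exists, then changing the signs of $e,d,e',d'$ reverses the line up to translations.
If $(\mu,\varepsilon_i)=0$ for some $\varepsilon_i\neq\pm e$, then changing the signs of
$e,d,\varepsilon_i$ reverses it. In the remaining case, the class of $(\ell,\alpha)$ is its
$W$-orbit. An element reversing the line would fix $\mu'$ and act on the $m-1$ remaining
$\varepsilon_i$ with an odd number of sign changes. It would thus change the sign of the product of
the corresponding coordinates of $\mu'$, which is non-zero. This is impossible.

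For the exceptional superalgebras there are no translations, and $-1\in W$. So the line can be
reversed if and only if the image of $\mu$ in $\alpha^\perp/\C\alpha$ is conjugate to its negative
under the stabilizer of $\alpha$ in $W$. For $D(2,1;\zeta)$, this stabilizer is trivial. For $G(3)$,
it has order two and acts on the one-dimensional space $\alpha^\perp/\C\alpha$ by $\pm1$. For $F(4)$,
it is the Weyl group of $\mathfrak{sl}_3$. The last claim follows from Lemma~\ref{lemclasses}.
\end{proof}

\subsection{Integral blocks}\label{s4.2}

\begin{theorem}\label{thmB}
Let $\cB$ be an integral atypical block of $\cO$.
\begin{enumerate}[$($a$)$]
\item If $\cB$ is not chiral, then $\bb\mapsto\{M_\bb(\mu):\mu\in\Gamma\}$ is a bijection from the
set of Borel subalgebras to the set of interval-finite highest weight structures on $\cB$.
\item If $\cB$ is chiral, then it has an interval-finite highest weight structure which does not
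come from any Borel subalgebra.
\end{enumerate}
\end{theorem}

We prove (a) here, after three lemmata, and (b) in the next subsection. Given a structure, call
$(\ell,\alpha)$ {\em ascending} if $\mu\prec\mu+\alpha$ for $\mu\in\ell$. By Theorem~\ref{thmA}(b),
exactly one of $(\ell,\alpha)$ and $(\ell,-\alpha)$ is ascending. For the structure defined by $\bb$,
the ascending lines are those with direction in $\Phi^+(\bb)$.

In the next two lemmata, $\cB$ is any block and the structure is interval-finite.

\begin{lemma}\label{lemeven}
Let $(\ell,\alpha)$ be ascending and let $\gamma\in\Phi_{\bar0}^+$ be integral with
$\pa{\alpha}{\gamma}\leq0$. Then $(s_\gamma\ell,s_\gamma\alpha)$ is ascending.
\end{lemma}

\begin{proof}
Let $\mu\in\ell$ and assume that the claim fails. If $\pa{\mu+k\alpha}{\gamma}<0$ for all large $k$,
then Theorem~\ref{thmA}(a) gives
\[
\mu\preceq\mu+k\alpha\prec s_\gamma(\mu+k\alpha)\preceq s_\gamma\mu
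\]
for all large $k$. This is an infinite interval. Otherwise $\pa{\alpha}{\gamma}=0$ and
$\pa{\mu}{\gamma}\geq0$. Equality is excluded, as $s_\gamma$ would then fix $(\ell,\alpha)$. So the case
already treated applies to the ascending line $(s_\gamma\ell,-\alpha)$. It shows that $(\ell,-\alpha)$ is
ascending, a contradiction.
\end{proof}

\begin{lemma}\label{lemodd}
Two directed lines with the same class and the same direction are either both ascending or both not.
\end{lemma}

\begin{proof}
Suppose first that $(\ell,\alpha)$ is ascending and its translate $(\ell+\beta,\alpha)$ is not. Write
$\ell=\{\mu_k:k\in\Z\}$, where $\mu_k=\mu_0+k\alpha$. Each pair $\{\mu_k,\mu_k+\beta\}$ is an edge, so its
endpoints are comparable. If $k\geq0$ and $\mu_k\prec\mu_k+\beta$, then
\[
\mu_0\preceq\mu_k\prec\mu_k+\beta\preceq\mu_0+\beta .
\]
So this happens for only finitely many $k\geq0$. Similarly, $\mu_k+\beta\prec\mu_k$ for only finitely many
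$k\leq0$. Hence there is $k$ with
\[
\mu_k\prec\mu_k+\beta\quad\text{and}\quad\mu_{k+1}+\beta\prec\mu_{k+1}.
\]
We also have $\mu_k\prec\mu_{k+1}$ and $\mu_{k+1}+\beta\prec\mu_k+\beta$. Apply Theorem~\ref{thmA}(d) at
$\mu_k$ to $\alpha,\beta$, and at $\mu_{k+1}+\beta$ to $-\alpha,-\beta$. We get
$\mu_k\prec\mu_{k+1}+\beta\prec\mu_k$, which is absurd. Thus translations preserve the property of being
ascending.

The group $W_\Gamma$ maps translates to translates. So two equivalent directed lines differ by a sequence of
translations followed by one element $w\in W_\Gamma$. If both have direction $\alpha$, then $w\alpha=\alpha$.
The stabilizer of a vector in a finite real reflection group is generated by the reflections it contains.
These preserve the property of being ascending by Lemma~\ref{lemeven}.
\end{proof}

Call $\Psi\subset\Phi_\iso$ an {\em upper set} if $s_\gamma\alpha\in\Psi$ whenever $\alpha\in\Psi$,
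$\gamma\in\Phi^+_{\bar0}$ and $\pa{\alpha}{\gamma}<0$. Each $\Phi^+(\bb)\cap\Phi_\iso$ is an upper set.

\begin{lemma}\label{lempos}
If an upper set $\Psi$ contains exactly one root of each pair $\pm\alpha$ in $\Phi_\iso$, then
$\Psi=\Phi^+(\bb)\cap\Phi_\iso$ for a unique Borel subalgebra $\bb$.
\end{lemma}

\begin{proof}
Uniqueness holds because $\Phi^+_{\bar0}$ determines the positive non-isotropic odd roots. For existence,
choose $\bb$ with as few positive isotropic roots outside $\Psi$ as possible. Assume that there is such a root,
and let $\alpha$ be one of minimal height. If $\alpha$ is simple, then the odd reflection in $\alpha$ replaces
$\alpha$ by $-\alpha\in\Psi$ and keeps all other positive roots. This contradicts the choice of $\bb$.

Hence $\alpha=\beta+\gamma$ with positive roots $\beta$ odd and $\gamma$ even. If $\beta$ is isotropic, then
$\pa{\beta}{\gamma}=-1$ and $\alpha=s_\gamma\beta$. We have $\beta\in\Psi$ by minimality, so $\alpha\in\Psi$, a
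contradiction.

If $\beta$ is not isotropic, then $\g$ is $\osp(2m+1|2n)$ or $G(3)$. The lists of roots show that
$(\beta,\gamma)=0$, and
\[
\alpha=s_\gamma(\beta-\gamma)=s_{2\beta}(\gamma-\beta).
\]
One of the isotropic roots $\pm(\beta-\gamma)$ is positive. It has smaller height than $\alpha$, so it belongs to
$\Psi$. Again $\alpha\in\Psi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(a).]
Every isotropic root is the direction of some line. As $\cB$ is not chiral, all directed lines with a given
direction lie in one class. Take an interval-finite structure and let $\Psi$ be the set of directions of its
ascending lines. By Lemma~\ref{lemodd}, a directed line is ascending if and only if its direction is in $\Psi$. In
particular, $\Psi$ contains exactly one root of each pair $\pm\alpha$. It is an upper set by Lemma~\ref{lemeven}. By
Lemma~\ref{lempos}, exactly one $\bb$ has the same ascending lines as the given structure. By Theorem~\ref{thmA}, the
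structure is the one defined by $\bb$.
\end{proof}

\subsection{Structures which mix two Borel subalgebras}\label{s4.3}

Let $\alpha$ be an isotropic simple root for $\bb$, and let $\bb'$ be obtained from $\bb$ by the odd reflection in
$\alpha$. This reflection can be performed on each line separately.

\begin{lemma}\label{lemmix}
Let $\cB$ be any block and $\mathcal{S}$ any set of lines in $\Gamma$ parallel to $\alpha$. Put
$\Delta(\mu)=M_{\bb'}(\mu)$ if $\mu$ lies on a line from $\mathcal{S}$, and $\Delta(\mu)=M_\bb(\mu)$ otherwise. These
modules form a highest weight structure on $\cB$. Its ascending lines are obtained from those for $\bb$ by reversing the
lines in $\mathcal{S}$.
\end{lemma}

\begin{proof}
The parabolic subalgebra $\mathfrak{q}=\bb+\bb'$ has Levi factor $\mathfrak{l}=\h\oplus\g_\alpha\oplus\g_{-\alpha}$. Let
$\mathfrak{u}^-$ be the nilradical of the opposite parabolic subalgebra. Give $\alpha$ degree $0$ and the other simple roots
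of $\bb$ degree $1$. This grades $\Gamma$, up to a shift, and we give the weight $\mu-\rho_\bb$ the degree of $\mu$. By
{\em strata} we mean the lines parallel to $\alpha$ and the single vertices not orthogonal to $\alpha$. They correspond to
blocks for $\mathfrak{l}$. Write $\mu<\nu$ if $\mu$ has smaller degree than $\nu$, or if both lie on one stratum and $\nu-\mu$
is a positive multiple of $\alpha$. For strata in $\mathcal{S}$, use $-\alpha$ instead of $\alpha$.

Let $P$ be an indecomposable projective. For each $c$, consider the submodule generated by the weight spaces of degree at least
$c$. Since $P$ has a Verma flag for $\bb$, the layers of this filtration are $U(\g)\otimes_{U(\mathfrak{q})}N_c$, where $N_c$ is
the degree $c$ part of $P/\mathfrak{u}^-P$. Moreover, $N_c$ has a Verma flag for $\bb\cap\mathfrak{l}$. The construction depends
only on $\mathfrak{q}$, so $N_c$ also has a Verma flag for $\bb'\cap\mathfrak{l}$. Decompose $N_c$ according to strata. Use the
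second flag on the strata in $\mathcal{S}$ and the first one on all others. After induction we get a filtration of $P$ by modules
$\Delta(\nu)$, with the same multiplicities as in its Verma flags.

If $P$ covers $M_\bb(\mu)$, then the layer of lowest degree involves only the stratum of $\mu$. The same is true for $\bb'$. So the
two labels of $P$, for $\bb$ and for $\bb'$, lie in one stratum. Use the second label if this stratum is in $\mathcal{S}$, and the
first one otherwise. This is again a bijection from the indecomposable projectives to $\Gamma$. If $P$ has label $\mu$, then our
filtration has $\Delta(\mu)$ on top, and all other subquotients are $\Delta(\nu)$ with $\nu>\mu$. The condition on composition factors
follows from \eqref{eqBGG} for $\bb$ and $\bb'$. The last claim is clear from the definition of $<$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(b).]
Choose $\bb$ with an isotropic simple root $\alpha$. Let $\mathcal{L}$ be one of the two classes, and apply Lemma~\ref{lemmix} to
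$\mathcal{S}=\{\ell:(\ell,\alpha)\in\mathcal{L}\}$. A directed line in $\mathcal{L}$ is then ascending if and only if its direction lies
in $\Phi^+(\bb)\cap\Phi^+(\bb')$. A directed line in the other class is ascending if and only if its direction lies in
$\Phi^+(\bb)\cup\Phi^+(\bb')$. Both classes contain lines with direction $\alpha$, since $W$ is transitive on $\Phi_\iso$. So some of
these lines are ascending and some are not. Hence the structure does not come from a Borel subalgebra.

It remains to check interval-finiteness. The isotropic roots in the intersection above form an upper set, and so do those in the union.
Therefore the conclusion of Lemma~\ref{lemeven} holds for our structure.

Fix a $W$-invariant Hermitian norm on $\h^*$. By Proposition~\ref{propchiral}, the set $\Gamma$ is a finite union of lines. So, for every
sufficiently large $N$, each vertex $x$ with $|x|>N$ has the following properties. It lies on a unique line $\ell$. For one of the two
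directions $\beta$ of $\ell$, we have $|x-\beta|<|x|<|x+\beta|$. Finally, $\pa{x}{\gamma}$ has the same sign as $\pa{\beta}{\gamma}$ for all
even $\gamma$ with $\pa{\beta}{\gamma}\neq0$. Call such a vertex $x$ {\em escaping} if $(\ell,\beta)$ is ascending.

We claim that an increasing edge $x\prec y$ with $x$ escaping ends in an escaping vertex. If the edge is odd, then $y=x+\beta$ and the claim is
clear. If it is even, then $y=s_\gamma x$ with $\gamma\in\Phi^+_{\bar0}$ and $\pa{x}{\gamma}<0$. Hence $\pa{\beta}{\gamma}\leq0$, so
$(s_\gamma\ell,s_\gamma\beta)$ is ascending. As $|y|=|x|$, the vertex $y$ is escaping.

Now let $\mu\preceq\nu$ and take $N\geq|\mu|,|\nu|$. By Theorem~\ref{thmA}(c), each element between $\mu$ and $\nu$ lies on an increasing path
from $\mu$ to $\nu$. Suppose that such a path contains a vertex of norm greater than $N$, and let $x$ be the first one. Even edges preserve the
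norm, so $x$ is reached from $x-\beta$ and is escaping. By the claim, $\nu$ is escaping, contrary to $|\nu|\leq N$. Thus the interval lies in the
finite set of vertices of norm at most $N$.
\end{proof}

Interval-finiteness cannot be dropped from Theorem~\ref{thmB}(a). The principal block of $\gl(2|2)$ has infinitely many lines parallel to a given
odd root, so Lemma~\ref{lemmix} gives uncountably many structures on it.

\subsection{Non-integral blocks of $\gl(m|n)$}\label{s4.4}

Let $\g=\gl(m|n)$ and $\mu\in\Gamma$. Put $x_i=(\mu,\varepsilon_i)$ and $y_j=(\mu,\delta_j)$. For $c\in\C/\Z$, let $m_c$ and $n_c$ count the $x_i$
and the $y_j$ which lie in $c$. The corresponding indices define a subalgebra $\g_c\cong\gl(m_c|n_c)$, and $W_\Gamma$ is the product of the Weyl
groups of the $\g_c$. Call $c$ {\em atypical} if $x_i=y_j\in c$ for some $i$ and $j$. None of this depends on $\mu\in\Gamma$.

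\begin{corollary}\label{corgl}
The number of interval-finite highest weight structures on a block of $\cO$ for $\gl(m|n)$ is
\[
\prod_{c\ \mathrm{atypical}}\binom{m_c+n_c}{m_c}.
\]
\end{corollary}

\begin{proof}
The direction of each line is a root of $\g_c$ for some atypical $c$. Fix such a $c$. The proof of Lemma~\ref{lemclasses} applies to the lines with
directions in $\g_c$. The only new case is an odd edge belonging to another factor, and such an edge gives a translation. So the class of one of these
directed lines is determined by its direction. By Lemmata~\ref{lemeven}--\ref{lempos}, the ascending ones are those whose direction is positive for some
Borel subalgebra of $\g_c$. There are $\binom{m_c+n_c}{m_c}$ such subalgebras, so Theorem~\ref{thmA} shows that the product is an upper bound.

By the main result of \cite{CMW}, the block is equivalent to an integral block of $\bigoplus_c\g_c$, whose factor at $c$ is atypical exactly if $c$ is.
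Each choice of Borel subalgebras of the atypical factors defines an interval-finite structure on the latter block, and these structures are distinct.
\end{proof}

\subsection{Small rank examples}\label{s4.5}

\begin{example}\label{ex1}
{\rm
Let $\g=\gl(2|2)$ and consider a block with $x_1=y_2$, $x_2=y_1$ and $x_1-x_2\notin\Z$. By Corollary~\ref{corgl} and its proof, it has four
interval-finite structures, one for each choice of ascending directions among $\pm(\varepsilon_1-\delta_2)$ and $\pm(\varepsilon_2-\delta_1)$. The roots
$\delta_2-\varepsilon_1$, $\varepsilon_1-\varepsilon_2$, $\varepsilon_2-\delta_1$ and $\delta_1-\delta_2$ add up to zero, so they are never all positive.
Hence one of the four structures does not come from a Borel subalgebra of $\g$.
}
\end{example}

\begin{example}\label{ex2}
{\rm
Let $\g=\osp(4|2)$ and let $\Gamma$ contain $c\,\varepsilon_2$, where $c$ is a positive integer. The block is integral. It is chiral by
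Proposition~\ref{propchiral}(a), applied to the line $c\,\varepsilon_2+\Z(\varepsilon_1-\delta_1)$. The eight isotropic roots form a Boolean lattice of rank
three, which has $20$ upper sets. The four upper sets of size four correspond to the four Borel subalgebras. The proof of Theorem~\ref{thmB}(b) gives six further
structures. For them, the directions of the ascending lines in a fixed class form the upper sets of sizes three and five.
}
\end{example}

For any chiral block, Lemmata~\ref{lemeven} and~\ref{lemodd} show that the directions of the ascending lines in a fixed class form an upper set, and that this set
determines an interval-finite structure. So the block in Example~\ref{ex2} has between $10$ and $20$ such structures. We do not know the exact number.

\begin{problem}\label{prob}
For a chiral block, does every upper set of $\Phi_\iso$ come from an interval-finite highest weight structure?
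\end{problem}

\end{document}
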